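\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact density-density correlation and absence of merging for two
initially independent Bose gases in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two independent Bose condensates show interference fringes when they expand
into each other. From a two-orbital ansatz, Liu and Xiong predicted that
interactions merge the condensates, so that fringes stay in the mean density
and disappear from the density-density correlation. We solve their
one-dimensional model without approximation for long expansion times and find
the opposite. For all particle numbers, all repulsive couplings and arbitrary
states of two separated clouds, the mean density is exactly the sum of the
densities of the clouds released alone. The correlation contains a finite sum
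of harmonics, which we give explicitly. The first never vanishes, and the
$m$th is damped by $e^{-m(m-1)c\ell}$, where $c$ is the coupling and $\ell$
the gap between the clouds. For two condensates with $N$ atoms in total and
$cN$ fixed, we obtain the distribution of single images when $N$ and the time
grow at arbitrary relative rates. The correlation is then a dilogarithm of the
reflection amplitudes of the two condensates, and the condensate fraction
stays away from one at all times.
\end{abstract}

\maketitle

\section{Introduction}

The fringes seen when two separately prepared Bose-Einstein condensates
overlap \cite{Andrews} raise the question of where their relative phase comes
from. For ideal gases, each image shows fringes with a random offset, the mean
density has none, and the density-density correlation retains them
\cite{JY,CD}. Interactions complicate this picture. Cederbaum \textit{et al.}
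\cite{Ced} showed that they produce ripples in the mean density at finite
times. Liu and Xiong \cite{LX} went further. Using a two-orbital ansatz and
one-dimensional numerics, they concluded that the two condensates merge into
one, and that the fringes in the correlation first emerge and then disappear.
They proposed this disappearance as a test of the interference mechanism.

Later work has treated the problem in three regimes. At the Gross-Pitaevskii
level, Paraoanu \cite{Par} argued that the ripples are compatible with a
random phase. The pattern for a fixed phase had already been obtained by
inverse scattering \cite{LWN}. Second, mean-field theorems justify the average
over the phase for fragmented states \cite{AN,DFO,LM}, and derive the
one-dimensional Gross-Pitaevskii equation from contact interactions
\cite{Ros}. These take $N\to\infty$ at fixed or slowly growing time. The
long-time estimates that we know concern a single condensate in three
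dimensions \cite{DL,BBM}. Third, the Bethe ansatz gives the long-time wave
function of an expanding one-dimensional gas \cite{Juk}. From it, Lamacraft
\cite{Lam} and Iyer and Andrei \cite{IA} obtained the correlation for arrays
with one atom per well. To our knowledge, there is no corresponding result for
wells that each hold many interacting atoms.

We solve this case. With $\hbar=2m=1$, the one-dimensional Hamiltonian of
Ref.~\cite{LX} is
\begin{equation}
H=-\sum_{j=1}^N\partial_j^2+U,\qquad U=2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0,
\label{H}
\end{equation}
and the correlation function studied there is
\begin{equation}
g_{nn}(d,t)=\frac{\int\langle\hat n(x+d/2,t)\,\hat n(x-d/2,t)\rangle\,dx}
{\int\langle\hat n(x+d/2,t)\rangle\langle\hat n(x-d/2,t)\rangle\,dx}.
\label{g}
\end{equation}
We omit the shot-noise term, which is proportional to $\delta(d)$. By the far
field we mean the limit $t\to\infty$ with $k=x/2t$ and $\kappa=d/2t$ fixed.
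There are four results.

(i) For all $N_1$, $N_2$ and $c$, the far-field mean density has no
interference term [Eq.~(\ref{mean})].

(ii) For all $N_1$, $N_2$ and $c$, the far-field correlation is given by a
finite formula in terms of the separate clouds [Eq.~(\ref{pair})]. Its
interference term is never absent.

(iii) For two condensates with $cN$ fixed, single images follow the
random-phase Gross-Pitaevskii law as $N,t\to\infty$, with no relation imposed
between $N$ and $t$ [Eq.~(\ref{law})]. This gives $g_{nn}$ in closed form
[Eq.~(\ref{dilog})].

(iv) In the same regime the condensates do not merge at any time
[Eq.~(\ref{nomerge})].

Section II derives (i) and (ii), and Sec.~III derives (iii) and (iv).
Section IV discusses their scope. Four technical steps are proved in the
Appendix.

\section{Density-density correlation function for arbitrary particle numbers}

In this section an $n$-boson state is a normalized function on the sector
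$W_n=\{x_1<\dots<x_n\}$. Put
\begin{equation}
h(u)=1+\frac{ic}{u},\qquad h(X,Y)=\prod_{x\in X,\,y\in Y}h(x-y).
\end{equation}
The Bethe functions with real rapidities $k_1,\dots,k_n$, and their spectral
measure, are
\begin{equation}
\chi_k(x)=\sum_{\sigma\in S_n}\prod_{i<j}h(k_{\sigma i}-k_{\sigma j})\,
e^{i\sum_jk_{\sigma j}x_j},\qquad
d\mu_n=\frac{d^nk}{n!\,(2\pi)^n}\prod_{i\ne j}\frac1{h(k_i-k_j)}.
\end{equation}
We use the completeness theorem \cite{Gau,HO}. It states that
$\Psi\mapsto\hat\Psi(k)=\int_{W_n}\overline{\chi_k}\,\Psi\,dx$ is unitary from
$L^2(W_n)$ onto the symmetric functions in $L^2(\mu_n)$, and that it turns $H$
into multiplication by $\sum_jk_j^2$. Hence, on $W_N$,
\begin{equation}
\Psi(x,t)=\int\frac{d^Nk}{(2\pi)^N}\,e^{ik\cdot x-it|k|^2}\,
\frac{\hat\Psi(k)}{\prod_{i<j}h(k_j-k_i)}.
\end{equation}
This is the free evolution of a square-integrable function. By the long-time
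formula for free evolution \cite{RS}, the distribution of the set
$\{x_j/2t\}$ converges in total variation to $|\hat\Psi|^2d\mu_N$. This is the
known fact that expansion measures the rapidities \cite{Juk}.

Let $\rho(k)$ and $\rho^{(2)}(k,k')$ be the one- and two-point densities of
the rapidities, with integrals $N$ and $N(N-1)$, and let $k_\pm=k\pm\kappa/2$.
After multiplication by $2t$, the numerator and denominator of Eq.~(\ref{g})
converge in $L^1(d\kappa)$ to those of
\begin{equation}
g_\infty(\kappa)=\frac{\int\rho^{(2)}(k_+,k_-)\,dk}{B(\kappa)},\qquad
B(\kappa)=\int\rho(k_+)\rho(k_-)\,dk.
\end{equation}

Now let $\Psi_1$ be any state of $N_1\ge1$ atoms in $[-L,0]$, and $\Psi_2$ any
state of $N_2\ge1$ atoms in $[0,L]$. We move the second cloud to the right by
$\ell\ge0$, so that the initial state on $W_N$, $N=N_1+N_2$, is
\begin{equation}
\Psi=\Psi_1(x_1,\dots,x_{N_1})\,\Psi_2(x_{N_1+1}-\ell,\dots,x_N-\ell).
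\label{init}
\end{equation}
This includes the Fock state $|N_1,N_2\rangle$ and the interacting ground
states of two boxes. We write $\rho_j$ and $\rho_j^{(2)}$ for the far-field
densities of cloud $j$ released alone.

We first take $\Psi_j$ smooth, with compact support inside $W_{N_j}$.
Part 1 of the Appendix removes this restriction. It also shows that
$\hat\Psi_j$ is entire, that $\hat\Psi_1$ decreases faster than any power when
all its arguments lie in the closed upper half-plane, and that $\hat\Psi_2$
does so in the closed lower half-plane. For an entire function we write
$f^*(k)=\overline{f(\bar k)}$.

Sorting the permutations in $\chi_k$ by the set $K_1$ of rapidities given to
the first $N_1$ coordinates, we obtain
\begin{equation}
\hat\Psi(k)=\sum_{K_1\sqcup K_2=\{k\},\ |K_1|=N_1}
h(K_2,K_1)\,\hat\Psi_1(K_1)\,\hat\Psi_2(K_2)\,e^{-i\ell\Sigma K_2},
\end{equation}
where $\Sigma K$ is the sum of the elements of $K$. Each term of
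$|\hat\Psi|^2$ therefore divides the rapidities into four sets. The set $X$
belongs to cloud 1 in both $\hat\Psi$ and its conjugate, and $Y$ belongs to
cloud 2 in both. The set $P$ belongs to cloud 1 in $\hat\Psi$ and to cloud 2
in the conjugate, and $Q$ the other way round. Necessarily $|P|=|Q|=m$.

The factor from $\hat\Psi$ is $h(Y\cup Q,X\cup P)$, and that from the
conjugate is $h(X\cup Q,Y\cup P)$. The measure divides by $h(Z,Z')h(Z',Z)$ for
each of the six pairs $Z,Z'$ of sets. There are
$N!/[(N_1-m)!\,(N_2-m)!\,m!^2]$ terms with a given $m$. For every bounded
symmetric function $F$ of the rapidities, this gives
\begin{gather}
\langle F\rangle=\sum_{m=0}^{\min(N_1,N_2)}\int
d\mu_{N_1-m}(X)\,d\mu_{N_2-m}(Y)\,d\mu_m(P)\,d\mu_m(Q)\;F\,\mathcal W_m,
\label{exch}\\
\mathcal W_m=e^{i\ell(\Sigma P-\Sigma Q)}\,\frac{h(Q,P)}{h(P,Q)}\,
\frac{\hat\Psi_1(X,P)\hat\Psi_1^*(X,Q)}{h(P,X)h(X,Q)}\,
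\frac{\hat\Psi_2(Y,Q)\hat\Psi_2^*(Y,P)}{h(P,Y)h(Y,Q)}.
\end{gather}
The term $m=0$ describes two clouds that never meet.

The other terms have a one-sided analytic structure. Both
$1/h(u)=u/(u+ic)$ and $h(-u)/h(u)=(u-ic)/(u+ic)$ are analytic and bounded by
one for $\im u\ge0$. Thus $\mathcal W_m$ is analytic and rapidly decreasing
when $P$ lies in the closed upper half-plane and $Q$ in the closed lower one.
Tracy and Widom used such analyticity to verify the propagator \cite{TW}. Here
it lets us carry out the integrals. If $G(P)$ is symmetric, analytic and
rapidly decreasing in the closed upper half-plane, and $m\ge1$, then
\begin{align}
\int d\mu_m(P)\,G(P)&=0,\label{zero}\\
\int d\mu_m(P)\,G(P)\sum_{p\in P}f(p)&=\frac{(-c)^{m-1}}{m}
\int\frac{dk}{2\pi}\,f(k)\,G(P_k),\label{string}
\end{align}
where $f$ is any bounded function on the real line and
\begin{equation}
P_k=\{k,\ k+ic,\ \dots,\ k+i(m-1)c\}.
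\end{equation}
These identities are proved in part 2 of the Appendix. Their complex
conjugates apply to $Q$, with $\bar P_k$ in place of $P_k$.

By Eq.~(\ref{zero}), a term of $F$ contributes at $m\ge1$ only if it depends
on both $P$ and $Q$. No term of $F=\sum_jf(k_j)$ does. Therefore
\begin{equation}
\boxed{\rho(k)=\rho_1(k)+\rho_2(k).}
\label{mean}
\end{equation}
\textit{The collision leaves no trace in the far-field mean density, whatever
the particle numbers, the coupling and the gap.} In this model, interaction
ripples of the kind found in Ref.~\cite{Ced} are transient to all orders in
$c$.

Next take $F=\sum_{i\ne j}f(k_i)\tilde f(k_j)$. At $m\ge1$ only the terms with
one rapidity in $P$ and the other in $Q$ survive. Equation~(\ref{string}) then
sets $P=P_k$ and $Q=\bar P_{k'}$, and the integrals over $X$ and $Y$ separate.
Define vectors in $L^2(\mu_{N_1-m})$ and $L^2(\mu_{N_2-m})$ by
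\begin{equation}
u_m(k)(X)=\frac{\hat\Psi_1(X,P_k)}{h(P_k,X)},\qquad
v_m(k)(Y)=\frac{\hat\Psi_2(Y,\bar P_k)}{h(Y,\bar P_k)}.
\end{equation}
Each depends on one cloud only and not on $\ell$. We also have
$\Sigma P_k-\Sigma\bar P_{k'}=m(k-k')+im(m-1)c$ and
\begin{equation}
\frac{h(\bar P_{k'},P_k)}{h(P_k,\bar P_{k'})}=S_m(k-k'),\qquad
S_m(\kappa)=\prod_{r,s=0}^{m-1}\frac{\kappa+i(r+s-1)c}{\kappa+i(r+s+1)c}.
\end{equation}
Exchanging $k$ and $k'$ conjugates the resulting term. With scalar products
antilinear in the first entry, we arrive at
\begin{equation}
\boxed{
\begin{aligned}
\rho^{(2)}(k,k')&=\rho^{(2)}_{\rm ind}(k,k')
+2\re\sum_{m=1}^{\min(N_1,N_2)}e^{-m(m-1)c\ell}\,e^{im\ell(k-k')}\,G_m(k,k'),\\
G_m(k,k')&=\frac{c^{2m-2}}{(2\pi m)^2}\,S_m(k-k')\,
\langle u_m(k'),u_m(k)\rangle\,\langle v_m(k),v_m(k')\rangle .
\end{aligned}}
\label{pair}
\end{equation}
Here $\rho^{(2)}_{\rm ind}=\rho_1^{(2)}(k,k')+\rho_2^{(2)}(k,k')
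+\rho_1(k)\rho_2(k')+\rho_2(k)\rho_1(k')$ is what one would obtain by adding
images of the two clouds taken in separate experiments. For $N_1=N_2=1$,
Eq.~(\ref{pair}) is the two-atom correlation of Refs.~\cite{Lam,IA}.

Let $g_{\rm ind}$ be the correlation function formed from
$\rho^{(2)}_{\rm ind}$, and put $E_m(\kappa)=\int G_m(k_+,k_-)\,dk$. Then
\begin{equation}
g_\infty(\kappa)=g_{\rm ind}(\kappa)+\frac{I(\kappa)}{B(\kappa)},\qquad
I(\kappa)=2\re\sum_m e^{-m(m-1)c\ell}\,e^{im\ell\kappa}E_m(\kappa).
\label{harm}
\end{equation}
The functions $g_{\rm ind}$, $B$ and $E_m$ do not depend on $\ell$. By part 1
of the Appendix, $B$ and $E_m$ are continuous, and $\rho_j$ has only isolated
zeros.

We now show that the fringes cannot disappear. The definitions give
$\|u_1(k)\|^2=2\pi\rho_1(k)$ and $\|v_1(k)\|^2=2\pi\rho_2(k)$. Moreover
$S_1(0)=-1$, while $S_m(0)=0$ for $m\ge2$. Hence
\begin{equation}
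I(0)=2E_1(0)=-2\int\rho_1(k)\rho_2(k)\,dk<0.
\label{I0}
\end{equation}
To see that $I$ oscillates, take $F=\sum_{i\ne j}e^{is(k_i-k_j)}$ with
$|s|\le\ell$. Then $Fe^{i\ell\Sigma P}$ is bounded for $P$ in the upper
half-plane, so Eq.~(\ref{zero}) gives $\int I(\kappa)e^{is\kappa}d\kappa=0$.
Eremenko and Novikov \cite{EN} proved that a nonzero real integrable function
whose Fourier transform vanishes on $(-\ell,\ell)$ has sign changes of lower
density at least $\ell/\pi$. \textit{For every $\ell>0$, the interference term
is thus nonzero and changes sign, asymptotically, at least as often as
$\cos\ell\kappa$.}

For well-separated clouds the central fringes are universal. If
$\rho_1=\rho_2$, then $B(0)=4\int\rho_1^2$, and Eqs.~(\ref{harm}) and
(\ref{I0}) give
\begin{equation}
\lim_{\ell\to\infty}\frac{I(\vartheta/\ell)}{B(\vartheta/\ell)}
=-\frac12\cos\vartheta
\end{equation}
for all particle numbers and all $c>0$. The amplitude is that of two ideal
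condensates, with the sign reversed.

The Gaussian orbitals of Ref.~\cite{LX} do not have strictly disjoint
supports, but the difference is easily bounded. Each has weight
$w=\operatorname{erfc}(4.5)<2.1\times10^{-10}$ at distances from its center
greater than half the separation, and their overlap is $\zeta=e^{-81/4}$. The
orbitals can be taken positive, and the squared norm of
$(a_1^\dagger)^{N_1}(a_2^\dagger)^{N_2}|0\rangle/\sqrt{N_1!N_2!}$ is
$\sum_m\binom{N_1}m\binom{N_2}m\zeta^{2m}\le e^{N_1N_2\zeta^2}$. The
normalized states with and without the tails therefore have overlap at least
$(1-w)^{N/2}e^{-N_1N_2\zeta^2/2}$. For $N_1=N_2=10^5$, the state of
Ref.~\cite{LX} is within $10^{-2}$ in norm of a state (\ref{init}), and the
evolution preserves this distance.

\section{Density-density correlation function for large particle numbers}

Section II took $t\to\infty$ at fixed $N$. This leaves open whether a large
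cloud reaches the far field in a time that does not grow with $N$. We now fix
$\gamma=cN>0$, as is appropriate for the parameters of Ref.~\cite{LX}. States
are from here on symmetric functions normalized on $\mathbb R^N$. The initial
state is $|N_1,N_2\rangle$, with $N_j/N\to\alpha_j>0$ and with fixed
normalized orbitals $\phi_1,\phi_2\in H^1(\mathbb R)$ supported in $[-L,0]$
and $[\ell,\ell+L]$. A single image and the rapidities define the random
measures
\begin{equation}
\nu_t=\frac1N\sum_j\delta_{x_j/2t},\qquad \nu=\frac1N\sum_j\delta_{k_j}.
\end{equation}

We compare them through a conserved operator. For $\eta=\im\lambda>0$, let
$K_n$ be the $n$-body operator with kernel
\begin{equation}
K_n(x,y)=e^{i\lambda\sum_r(x_r-y_r)}\sum_{\sigma\in S_n}
\mathbf 1[x_{\sigma1}>y_{\sigma1}>x_{\sigma2}>\dots>x_{\sigma n}>y_{\sigma n}].
\end{equation}
At most one $\sigma$ contributes, so Young's inequality gives
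$\|K_n\|\le\eta^{-n}$. Let $K_J$ be this operator acting on a set $J$ of $n$
atoms. The basic result of the quantum inverse scattering method
\cite{Skl,Tha,Gut} is
\begin{equation}
A(\lambda):=1+\sum_{n=1}^Nc^n\sum_{|J|=n}K_J,\qquad
A(\lambda)\chi_k=\prod_jh(\lambda-k_j)\,\chi_k .
\label{A}
\end{equation}
The corresponding function of the image is
$A_t(\lambda)=\prod_jh(\lambda-x_j/2t)$.

Let $\mathcal A$ be a product of $r$ operators $A(\lambda_i)$ or
$A(\lambda_i)^\dagger$ with $\im\lambda_i\ge2\gamma$, and let $\mathcal A_t$
be the same product formed from $A_t$. Part 3 of the Appendix proves that, for
any initial state with $C_0=\langle x_1^2\rangle+2\langle H\rangle/N<\infty$,
\begin{equation}
\|(\mathcal A-\mathcal A_t)\Psi(t)\|\le C(\gamma,r)\sqrt{\frac{1+C_0}{t}},
\qquad t\ge1.
\label{unif}
\end{equation}
The constant does not depend on $N$. For our Fock states $C_0$ is bounded,
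since the supports are fixed and
$\langle H\rangle/N\le\sum_j(\|\phi_j'\|_2^2+\gamma\|\phi_j\|_4^4)$.

Because $\mathcal A$ is conserved, its expectation can be computed at $t=0$.
The $n$-body density matrix of $|N_1,N_2\rangle$ is a mixture of the states
$|j,n-j\rangle$ with weights $\binom{N_1}j\binom{N_2}{n-j}/\binom Nn$. These
weights tend to binomial ones, so the density matrix tends in trace norm to
\begin{equation}
\int_0^{2\pi}\frac{d\theta}{2\pi}\,
|\phi_\theta^{\otimes n}\rangle\langle\phi_\theta^{\otimes n}|,\qquad
\phi_\theta=\sqrt{\alpha_1}\,\phi_1+e^{i\theta}\sqrt{\alpha_2}\,\phi_2 .
\end{equation}
Insert the series (\ref{A}) for each factor of $\mathcal A$. Its $n$th term
has norm at most $(\gamma/\eta)^n/n!$, so the limit may be taken term by term.
Choices of overlapping sets $J$ form a fraction $O(1/N)$ of all choices. It
follows that, for all $\lambda_i$ in the upper half-plane, the joint moments
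of $A(\lambda_i)$ and their adjoints converge to those of
\begin{equation}
a_\theta(\lambda)=\sum_{n\ge0}\ \int\limits_{x_1>y_1>\dots>x_n>y_n}
\prod_{r=1}^n\overline{q(x_r)}\,q(y_r)\,e^{i\lambda(x_r-y_r)}dx_r\,dy_r,
\qquad q=\sqrt\gamma\,\phi_\theta,
\label{aser}
\end{equation}
and their conjugates, with $\theta$ uniformly distributed.

Equation~(\ref{aser}) is the iteration series for the coefficient $a$ of the
Zakharov-Shabat problem
\begin{equation}
M'=\begin{pmatrix}0&\bar q\,e^{i\lambda x}\\ q\,e^{-i\lambda x}&0\end{pmatrix}M,
\qquad M(-\infty)=1,\qquad
M(+\infty)=\begin{pmatrix}a&b^*\\ b&a^*\end{pmatrix}.
\end{equation}
We use the following standard facts \cite{FT}. For compactly supported $q$,
the functions $a$ and $b$ are entire, $|a|^2-|b|^2=1$ on the real axis, and
\begin{equation}
a(\lambda)=\exp\Big(\frac i\pi\int\frac{\ln|a(k)|}{\lambda-k}\,dk\Big)
\quad(\im\lambda>0),\qquad \int\ln|a(k)|\,dk=\pi\|q\|_2^2 .
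\label{trace}
\end{equation}
Let $a_j,b_j$ belong to $q_j=\sqrt{\gamma\alpha_j}\,\phi_j$. By the last
identity, $b_j$ is not identically zero. The supports are disjoint, so the two
matrices multiply, and
\begin{equation}
a_\theta=a_1a_2+e^{-i\theta}b_1b_2^* .
\label{comp}
\end{equation}
On the real axis put $\Lambda=\ln|a_1a_2|$ and $z=b_1b_2^*/(a_1a_2)$. The
latter is a product of two reflection amplitudes, and $|z|<1$. By
Eq.~(\ref{trace}),
\begin{equation}
\varrho_\theta(k)=\frac{\ln|a_\theta(k)|}{\pi\gamma}
=\frac{\Lambda(k)+\ln|1+e^{-i\theta}z(k)|}{\pi\gamma}
\end{equation}
is a probability density. It is the far-field Gross-Pitaevskii profile for the
relative phase $\theta$, as studied in Ref.~\cite{LWN}.

To pass from $A$ to the images, consider the positive measures $\omega$ on
$\mathbb R$ of mass at most one. They form a compact space in the vague
topology. The functions
\begin{equation}
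e_\lambda(\omega)=\exp\Big(i\gamma\int\frac{d\omega(k)}{\lambda-k}\Big),
\qquad \im\lambda\ge2\gamma,
\end{equation}
are continuous on this space. They separate points, because the exponent has
modulus at most $1/2$ and a measure is determined by its Stieltjes transform.
By the Stone-Weierstrass theorem, polynomials in $e_\lambda$ and
$\bar e_\lambda$ are uniformly dense in the continuous functions.

Expanding $\ln h$ gives $A(\lambda)=e_\lambda(\nu)+O(1/N)$ and
$A_t(\lambda)=e_\lambda(\nu_t)+O(1/N)$ in operator norm, uniformly in $t$.
Equation~(\ref{trace}) says that $a_\theta(\lambda)=e_\lambda(\varrho_\theta)$.
Combining Eq.~(\ref{unif}) with the convergence of moments, we obtain, first
for polynomials and then for every continuous function $F$ of the image,
\begin{equation}
\boxed{\lim_{\min(N,t)\to\infty}\langle F(\nu_t)\rangle
=\int_0^{2\pi}\frac{d\theta}{2\pi}\,F(\varrho_\theta).}
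\label{law}
\end{equation}
\textit{A single image is asymptotically a Gross-Pitaevskii pattern with a
uniformly random phase, however large $t$ is compared with $N$.} The particle
numbers are sharp here, so the randomness does not come from their
fluctuations.

Taking $F(\omega)=\int f\,d\omega\int\tilde f\,d\omega$ gives the vague limit
of the two-point function, and likewise for the mean density. The limits have
mass one, so the convergence extends to all bounded continuous test functions.
The series
\begin{equation}
\ln|1+e^{-i\theta}z|=\re\sum_{m\ge1}\frac{(-1)^{m-1}}{m}\,z^me^{-im\theta}
\end{equation}
has mean zero, in agreement with Eq.~(\ref{mean}). Its covariance at two
points is $\frac12\re\operatorname{Li}_2\big(z(k)\overline{z(k')}\big)$, where
$\operatorname{Li}_2(y)=\sum_{m\ge1}y^m/m^2$. Thus the numerator and
denominator of Eq.~(\ref{g}), multiplied by $2t/N^2$, converge weakly in
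$\kappa$, and the ratio of their limits is
\begin{equation}
\boxed{g(\kappa)=1+
\frac{\int\re\operatorname{Li}_2\big(z(k_+)\overline{z(k_-)}\big)\,dk}
{2\int\Lambda(k_+)\Lambda(k_-)\,dk}.}
\label{dilog}
\end{equation}
The gap enters $z(k)$ only through a factor $e^{i\ell k}$. The $m$th term of
the dilogarithm is therefore a harmonic $e^{im\ell\kappa}$, whose envelope at
$\kappa=0$ is $m^{-2}\int|z|^{2m}dk>0$. The fringes are present for every
$\gamma$. For identical condensates with centers a distance $D$ apart, the
lowest order in $\gamma$ is the ideal-gas result $1+\frac12\cos D\kappa$.

The sign at $\kappa=0$ is opposite to that in Eq.~(\ref{I0}). The two agree
with each other because $S_1(\kappa)$ turns from $-1$ to $+1$ within
$|\kappa|\sim c=\gamma/N$, a window that the weak limit does not resolve.

Finally we turn to merging, now at arbitrary times. Let $N_0(t)$ be the
largest occupation of any orbital. Part 4 of the Appendix shows that every
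symmetric state obeys
\begin{equation}
\Delta A(\lambda)\le\frac{2\gamma}{\eta}\,e^{\gamma/\eta}
\Big(2\sqrt{1-N_0/N}+\frac1{\sqrt N}\Big),
\label{var}
\end{equation}
where $(\Delta A)^2=\langle A^\dagger A\rangle-|\langle A\rangle|^2$. The left
side is conserved. By Eq.~(\ref{comp}) and the convergence of moments, it
tends to $|b_1(\lambda)b_2^*(\lambda)|$ as $N\to\infty$. Therefore
\begin{equation}
\boxed{\liminf_{N\to\infty}\ \inf_{t}\Big(1-\frac{N_0(t)}N\Big)\ge
\sup_{\im\lambda=\eta>0}\Big(\frac{\eta\,e^{-\gamma/\eta}}{4\gamma}\,
|b_1(\lambda)b_2^*(\lambda)|\Big)^2>0 .}
\label{nomerge}
\end{equation}
A single condensate has a sharp value of the conserved quantity $A(\lambda)$,
and two independent condensates do not. Neither can evolve into the other.

\section{Summary and discussion}

We have determined the far-field density and density-density correlation of
two independent one-dimensional Bose gases for all particle numbers and all
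repulsive couplings. Interference is absent from the mean density and always
present in the correlation. For two large condensates, the far field is
reached in a time independent of $N$ at fixed $cN$, and no complete merging
occurs. The merging and the flat late-time correlation reported in
Ref.~\cite{LX} are therefore not properties of the Hamiltonian (\ref{H}).

Reference~\cite{LX} also assigns a flat $g_{nn}$ to the measurement-induced
theory. That calculation averages the product of the two densities in the
denominator over the phase. In Eq.~(\ref{g}) each density is averaged
separately, and the random-phase prediction is then Eq.~(\ref{dilog}).

Equation~(\ref{pair}) contains an effect that the Gross-Pitaevskii description
misses. In Eq.~(\ref{dilog}) the envelopes of all harmonics are independent of
the gap. In the exact result only the first has this property, and the second
falls as $e^{-2c\ell}$, whatever the states of the clouds. Equation
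(\ref{mean}) is also stronger than the additivity over large cells used in
hydrodynamic treatments \cite{BD}, since it holds without coarse graining and
for touching clouds. Both equations are linear in the density matrix of each
cloud, so they extend to mixtures of states with different, bounded particle
numbers. They could be tested by expansion in a one-dimensional guide, which
has already been used to measure rapidity distributions \cite{Wil}.

The proofs rely on integrability and do not cover three-dimensional expansion.
We have not computed $g_{nn}$ during the collision itself. The bound
(\ref{nomerge}) holds at all times, but it is not sharp and becomes very small
at large $\gamma$.

\section*{Appendix}

\textit{1. Analytic properties and nonsmooth states.}
Let $\Omega$ be a closed interval of length $L$, and let $\Psi$ be smooth with
compact support in $W_n\cap\Omega^n$. Then
\begin{equation}
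\hat\Psi(k)\prod_{i<j}(k_j-k_i)=\sum_\sigma\operatorname{sgn}(\sigma)
\prod_{i<j}(k_{\sigma j}-k_{\sigma i}+ic)
\int e^{-i\sum_jk_{\sigma j}x_j}\Psi(x)\,dx .
\end{equation}
The right side is the Fourier transform of a smooth function supported in
$\Omega^n$. It is antisymmetric in $k$, so $\hat\Psi$ is entire. Division by a
polynomial preserves the Paley-Wiener bounds when the quotient is entire
\cite{Hor}. Hence $\hat\Psi$ is the ordinary Fourier transform of a smooth
function $\Psi^\sharp$ supported in $\Omega^n$. This gives the decay used in
Sec.~II.

We claim that $\|\Psi^\sharp\|_2\le C(n,c,L)\|\Psi\|_2$. As a function of one
variable $k_j$, the transform obeys
$\sup|\hat\Psi|^2\le(L/2\pi)\int|\hat\Psi|^2dk_j$. The points within
$\delta=\pi/(2nL)$ of another rapidity have measure at most $\pi/L$, so they
carry at most half of this integral. At all other points
$|h(k_i-k_j)|^{-2}\ge\delta^2/(\delta^2+c^2)$. At the cost of a constant, we
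may therefore remove from $\int|\hat\Psi|^2d\mu_n$ the factors $|h|^{-2}$ that
contain $k_n$, then those that contain $k_{n-1}$, and so on. This proves the
claim, and $\Psi\mapsto\Psi^\sharp$ extends to all square-integrable states in
$\Omega$.

As a function of $(X,k)$, $\hat\Psi_1(X,P_k)$ is consequently the Fourier
transform of a function with fixed compact support and $L^2$ norm at most
$C\|\Psi_1\|$. Also $|1/h(P_k,X)|\le1$, and $\mu_n$ has bounded density. Thus
$u_m(k)$ is continuous, bounded and square integrable in $k$, with both norms
at most $C\|\Psi_1\|$. The same holds for $v_m$. Since $|S_m|\le1$, the
functions $G_m$ depend continuously on $\Psi_1$ and $\Psi_2$ in
$L^1\cap L^\infty$, and $E_m$ and $B$ are continuous. The densities $\rho$ and
$\rho^{(2)}$ depend continuously on the state in $L^1$. Equations~(\ref{mean})
and (\ref{pair}), and the vanishing of the Fourier transform of $I$ on
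$[-\ell,\ell]$, now follow for all states by approximation. Finally, $u_1$ and
$v_1$ extend analytically to $|\im k|<c/2$ and are not identically zero. Hence
$\rho_1$ and $\rho_2$ have only isolated zeros.

\textit{2. Proof of Eqs.~(\ref{zero}) and (\ref{string}).}
The calculation is related to the residue expansions known for attractive
bosons \cite{BC}. By the Cauchy determinant formula,
\begin{equation}
\prod_{i\ne j}\frac1{h(p_i-p_j)}=\det\Big[\frac{ic}{p_i-p_j+ic}\Big]_{i,j=1}^m .
\end{equation}
Expand the determinant over permutations. The factor belonging to one cycle
depends only on differences of the variables in that cycle. If the rest of the
integrand is analytic and rapidly decreasing in those variables, the integral
over their common shift vanishes by Cauchy's theorem. This proves
Eq.~(\ref{zero}).

In Eq.~(\ref{string}), replace $\sum f(p)$ by $mf(p_1)$. Any cycle that does
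not contain the index 1 again gives zero. There remain $(m-1)!$ full cycles,
each of sign $(-1)^{m-1}$, and they contribute equally. The left side is
therefore
\begin{equation}
(-1)^{m-1}\int\frac{d^mp}{(2\pi)^m}\,f(p_1)\,G(P)\,\frac{ic}{p_m-p_1+ic}
\prod_{j=2}^m\frac{ic}{p_{j-1}-p_j+ic}.
\end{equation}
Close the contours of $p_m,p_{m-1},\dots,p_2$ in the upper half-plane, in this
order. At each step the only pole there is $p_j=p_{j-1}+ic$, and it yields a
factor $c$. At the end $P=P_{p_1}$ and $ic/(p_m-p_1+ic)=1/m$. This is
Eq.~(\ref{string}).

\textit{3. Proof of Eq.~(\ref{unif}).}
In this part $p_j=-i\partial_j$, $\xi_j=x_j/2t$ and $\eta\ge2\gamma$. Let
$\tau_{1l}$ exchange $x_1$ and $x_l$, and let $\mathsf S$ be the projector on
symmetric functions. On $L^2(\mathbb R^N)$ define
\begin{equation}
R=(\lambda-p_1)^{-1},\qquad V=ic\sum_{l\ge2}\mathbf 1[x_1>x_l]\,\tau_{1l}.
\end{equation}
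The kernel of $R$ is $-i\,\mathbf 1[x_1>y]\,e^{i\lambda(x_1-y)}$, and
$\|RV\|\le\gamma/\eta\le1/2$. For symmetric $\Phi$, the function
$(RV)^{n-1}R\Phi$ is $(-i)^n(ic)^{n-1}$ times a sum over distinct
$l_2,\dots,l_n$ of integrals over
$x_1>y_1>x_{l_2}>\dots>x_{l_n}>y_n$, with the exponential weight of $K_n$.
Comparison with Eq.~(\ref{A}) gives
\begin{equation}
A(\lambda)\Phi=\Phi+i\gamma\,\mathsf S(1-RV)^{-1}R\,\Phi .
\label{res}
\end{equation}
The operator $p_1+V$ is an exchange operator of the type used in
Ref.~\cite{Pol}, and Eq.~(\ref{res}) is analogous to the resolvent formula of
Ref.~\cite{NS}.

The image obeys a parallel identity. Put
$w_j=(\lambda-\xi_j)^{-1}\prod_{l:\,x_l<x_j}h(\lambda-\xi_l)$. The products
telescope, so that
\begin{equation}
(\lambda-\xi_1)w_1=1+ic\sum_{l:\,x_l<x_1}w_l,\qquad
A_t(\lambda)=1+ic\sum_lw_l .
\end{equation}
Since $\tau_{1l}(w_1\Phi)=w_l\Phi$, these relations read
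$(\lambda-\xi_1-V)w_1\Phi=\Phi$ and
$A_t\Phi=\Phi+i\gamma\,\mathsf S\,w_1\Phi$. Applying $R$ to the first gives
$(1-RV)w_1\Phi=R\Phi-R(p_1-\xi_1)(w_1\Phi)$. With Eq.~(\ref{res}),
\begin{equation}
(A-A_t)\Phi=i\gamma\,\mathsf S(1-RV)^{-1}R\,(p_1-\xi_1)(w_1\Phi).
\label{diff}
\end{equation}
Here $\Phi\in H^1$, $x_1\Phi\in L^2$, and the derivative is taken in the sense
of distributions.

Any product of at most $N$ factors $h(\lambda-\xi_l)$ has modulus at most
$e^{\gamma/\eta}<2$. Hence $|w_1|\le2/\eta$. Between the points $x_1=x_l$ we
have $|\partial_1w_1|\le1/(t\eta^2)$, and at each such point $w_1$ jumps by at
most $2c/\eta^2$. Moreover $\|R\|=1/\eta$, and $R$ maps $\delta(x_1-x_l)$ to a
function of $x_1$ of norm $(2\eta)^{-1/2}$. It follows that
\begin{equation}
\|(A-A_t)\Phi\|\le2\gamma\Big[\frac{2\|(p_1-\xi_1)\Phi\|}{\eta^2}
+\frac{\|\Phi\|}{t\eta^3}
+\frac{2c(N-1)}{\eta^2\sqrt{2\eta}}\,\big\|\Phi|_{x_1=x_2}\big\|\Big].
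\end{equation}
Since $\langle\Phi,U\Phi\rangle/N=c(N-1)\|\Phi|_{x_1=x_2}\|^2$, we obtain
\begin{equation}
\|(A-A_t)\Phi\|\le C(\gamma)\,\mathcal E_t(\Phi),\qquad
\mathcal E_t(\Phi)^2=\|(p_1-\xi_1)\Phi\|^2
+\frac{\langle\Phi,U\Phi\rangle}N+\frac{\|\Phi\|^2}{t^2}.
\label{one}
\end{equation}
The reflection $x\to-x$ preserves $\mathcal E_t$. It turns $A(-\bar\lambda)$
into $A(\lambda)^\dagger$, and likewise for $A_t$. So Eq.~(\ref{one}) also
holds for the adjoints.

Next, $\|A\|\le2$, $|A_t|\le2$ and $|\partial_1A_t|\le c/(t\eta^2)$.
Multiplication by $A_t$ or $\bar A_t$ therefore increases $\mathcal E_t$ by at
most a factor $C(\gamma)$. Denoting the factors of $\mathcal A$ by $A^{(j)}$,
we have
\begin{equation}
\mathcal A-\mathcal A_t=\sum_{j=1}^rA^{(1)}\cdots A^{(j-1)}
\big(A^{(j)}-A_t^{(j)}\big)A_t^{(j+1)}\cdots A_t^{(r)},
\end{equation}
and thus $\|(\mathcal A-\mathcal A_t)\Phi\|\le C(\gamma,r)\mathcal E_t(\Phi)$.

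It remains to bound $\mathcal E_t(\Psi(t))$, which we do by the usual
pseudoconformal argument. Let $T=H-U$ and
$\mathcal D=\sum_j(x_jp_j+p_jx_j)$. Dilations preserve the form domain $H^1$
and scale $T$ and $U$ with exponents 2 and 1. The virial identities are
therefore
$\frac d{dt}\langle\sum_jx_j^2\rangle=2\langle\mathcal D\rangle$ and
$\frac d{dt}\langle\mathcal D\rangle=\langle4T+2U\rangle$. Consider
\begin{equation}
\mathcal J(t)=\frac1N\Big\langle\sum_jx_j^2-2t\mathcal D+4t^2H\Big\rangle
=4t^2\Big(\|(p_1-\xi_1)\Psi(t)\|^2+\frac{\langle U\rangle}N\Big).
\end{equation}
The identities give $\mathcal J'=4t\langle U\rangle/N$. This is at most
$4t\langle H\rangle/N$, so $\mathcal J(1)\le C_0$. It is also at most
$\mathcal J/t$, so $\mathcal J(t)\le C_0t$ for $t\ge1$. Hence
$\mathcal E_t(\Psi(t))^2\le(1+C_0)/t$, which proves Eq.~(\ref{unif}).

\textit{4. Proof of Eq.~(\ref{var}).}
We use projectors as in Pickl's counting method \cite{Pic}. Let $\phi$ be the
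most occupied orbital of $\Psi$, and put $\epsilon=1-N_0/N$. For a set $J$ of
$n$ atoms, let $\Pi_J$ project all of them on $\phi$, and let
$\Pi_J^\perp=1-\Pi_J$. Then $\|\Pi_J^\perp\Psi\|^2\le n\epsilon$. The operator
$O_J=K_J-\langle\phi^{\otimes n},K_n\phi^{\otimes n}\rangle$ has norm at most
$\beta=2\eta^{-n}$. It satisfies $\Pi_JO_J\Pi_J=0$, so
\begin{equation}
O_J\Psi=O_J\Pi_J^\perp\Psi+\Pi_J^\perp O_J\Pi_J\Psi .
\end{equation}
The first term has norm at most $\beta\sqrt{n\epsilon}$. For disjoint $J$ and
$J'$, the scalar product of the second terms equals
\begin{equation}
\langle O_J\Pi_J\Pi_{J'}^\perp\Psi,\ O_{J'}\Pi_{J'}\Pi_J^\perp\Psi\rangle ,
\end{equation}
and has modulus at most $\beta^2n\epsilon$. A fraction at most $n^2/N$ of the
pairs $J,J'$ overlap, and for these the modulus is at most $\beta^2$. The
average of $O_J\Psi$ over $J$ therefore has norm at most
$n\beta(2\sqrt\epsilon+N^{-1/2})$. Finally,
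$\Delta A=\min_{s\in\mathbb C}\|(A-s)\Psi\|$ and
$c^n\binom Nn\le\gamma^n/n!$, so
\begin{equation}
\Delta A\le\sum_{n\ge1}\frac{2n}{n!}\Big(\frac\gamma\eta\Big)^n
\big(2\sqrt\epsilon+N^{-1/2}\big).
\end{equation}
Summing the series gives Eq.~(\ref{var}).

\end{document}
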